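\documentclass[leqno]{amsart}
\usepackage{amssymb}
\def\A{\mathfrak{A}}
\def\R{\mathcal R}
\def\C{\mathcal C}
\def\LS{\mathbf{LS}}
\def\Z{\mathbb Z}
\def\Kr{\operatorname{Ker}}
\def\ab{{\rm ab}}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lm]{Remark}

\begin{document}
\title{Imbedding of Lie systems into graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov identified Lie triple systems over a field with the $\Z_2$-graded Lie algebras that are generated in odd degree and have no even second cohomology. We prove this over every commutative ring, and with the odd degree replaced by any subset $S$ of an abelian group that satisfies a chain condition. The condition is also necessary when $S$ is finite or has a zero sum, and we list the finite sets that satisfy it. The equivalence is then extended to simplicial objects and to homology in all dimensions.
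\end{abstract}

\maketitle

\section{Preliminaries.}
This paper studies when cohomology recognizes the graded Lie algebras that are universal for a prescribed set of their homogeneous components.

The model case is that of Lie triple systems. By Jacobson's work~\cite{J1,J2}, such a system $T$ is the odd part of a universal $\Z_2$-graded Lie algebra $\A(T)$. Smirnov~\cite[Theorem A]{S} proved that over a field $\A$ is an equivalence onto the category of algebras $L$ that are generated by $L_1$ and satisfy $H^2_{\rm gr}(L,M)=0$ for all trivial modules $M=M_0$. Over a ring he describes the image by the splitting of certain central extensions, and his passage to cohomology requires $L_0$ to be projective. Caveny and Smirnov~\cite{CS} proved an analog for Jordan pairs and $3$-graded Lie algebras, in terms of both homology and cohomology, over rings without $2$- or $3$-torsion. Universal imbeddings have since been constructed for Hom-Lie triple systems~\cite{V} and Lie--Yamaguti algebras~\cite{BBW}. In all these settings the universal algebra is a central extension of the standard one. For other gradings this is no longer so, and the cohomological description can fail.

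Let $G$ be an abelian group, let $S$ be a nonempty subset of $G$, and let $\Gamma$ be the semigroup of all nonempty finite sums of elements of $S$. For a $G$-graded module $M$ put $M_S=\bigoplus_{s\in S}M_s$. If $L$ is a $G$-graded Lie algebra, then $\R L=L_S$, equipped with all iterated commutators whose degree lies in $S$, is a {\it Lie $S$-system} (see Section~\ref{systems}). For $G=\Z_2$ and $S=\{1\}$ these are the Lie triple systems.

A {\it chain} is an infinite sequence $g_0,g_1,\dots$ in $G$, repetitions allowed, such that $g_{i-1}-g_i\in S$ for all $i\geq1$. We call $S$ {\it blocking} if $\Gamma\setminus S$ contains no chain. The main result is the following.

\begin{theorema}
Over an arbitrary nonzero commutative ring, let $\C$ be the category of $G$-graded Lie algebras $L$ such that
\begin{itemize}
\item[(i)] $L$ is generated by $L_S$, and
\item[(ii)] $H^2_{\rm gr}(L,M)=0$ for every trivial graded module $M$ with $M_S=0$.
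\end{itemize}
If $S$ is blocking, then $\R$ is an equivalence from $\C$ to the category of Lie $S$-systems. If $0\in\Gamma$ or $\Gamma$ is finitely generated, then $\R$ is such an equivalence only if $S$ is blocking.
\end{theorema}

The set $\{1\}\subset\Z_2$ is blocking, so Smirnov's theorem holds over every commutative ring. Other blocking sets are $\{1\}\subset\Z_n$, which gives Lie $(n+1)$-tuple systems, and $G\setminus\{0\}$ in any nonzero $G$. The second assertion applies whenever $S$ is finite, $G$ is a torsion group, $G=\Z$, or $\Gamma=G$. For finite $S$ the answer is explicit.

\begin{theoremb}
Let $S$ be finite. Then $\R$ is an equivalence from $\C$ to the category of Lie $S$-systems if and only if either
\begin{itemize}
\item[(i)] $0\notin\Gamma$, or
\item[(ii)] $\Gamma$ is a finite group, and $\Gamma\setminus S$ is empty or equals $H+\{0,d,\dots,rd\}$ for a subgroup $H\subseteq\Gamma$, an element $d\in\Gamma$, and an integer $r\geq0$.
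\end{itemize}
\end{theoremb}

For a prime $p$, for instance, the equivalence holds in $\Z_p$ exactly for the sets $S=\{s,2s,\dots,ts\}$. For $S=\{\pm1\}\subseteq\Z_n$ it holds exactly when $n\leq4$.

The hypothesis in the second assertion of Theorem A cannot be omitted (Remark~\ref{example}), and we have no general criterion for the non-blocking sets that it excludes. For finite-dimensional algebras over a field, however, we obtain a necessary and sufficient condition for every $S$ (Theorem~\ref{fd}).

Theorem A involves only the second cohomology group. It is the case $n=0$ of the next result. Here $D_i(L)$ is the Quillen homology of a simplicial Lie algebra $L$; for an ordinary Lie algebra over a field it is $H_{i+1}(L)$. A graded module $M$ is {\it concentrated in} a set $R$ if $M=M_R$.

\begin{theoremc}
For $0\leq n\leq\infty$ let $\C_n$ be the homotopy category of simplicial $G$-graded Lie algebras $L$, concentrated in $\Gamma$, such that $\pi_iL=0$ for $i>n$ and
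\begin{itemize}
\item[(i)] $\pi_0L$ is generated by $(\pi_0L)_S$, and
\item[(ii)] $D_i(L)$ is concentrated in $S$ for $i\leq n+1$.
\end{itemize}
If $S$ is blocking, then $\R$ is an equivalence from $\C_n$ to the homotopy category of simplicial Lie $S$-systems $T$ with $\pi_iT=0$ for $i>n$. If $0\in\Gamma$ or $\Gamma$ is finitely generated, the converse holds for each $n$.
\end{theoremc}

Section~\ref{sn2} introduces Lie $S$-systems and their universal imbeddings. In Section~\ref{sn3} we describe $\C$ for every $S$ and prove the first half of Theorem A. The tool is the five-term exact sequence, used as Stallings used it for groups~\cite{St}. The counterexamples needed for the second half are built in Section~\ref{sn4}. Theorems B and C are proved in Sections~\ref{sn5} and~\ref{sn6}.

The base ring $k$ is a nonzero commutative ring with $1$. It is assumed to be a field only in Theorem~\ref{fd}. Lie brackets are alternating. Modules, algebras, and ideals are $G$-graded, and homomorphisms preserve degrees.

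\section{Lie systems and graded Lie algebras}\label{sn2}

This section collects the definitions and three elementary lemmas.

\subsection{Lie $S$-systems}\label{systems}
In a Lie algebra write $[a_1,\dots,a_m]=[[a_1,\dots,a_{m-1}],a_m]$. A {\it Lie $S$-system} is a module $T=T_S$ with a multilinear operation
\[
[\ ,\dots,\ ]:T_{s_1}\times\dots\times T_{s_m}\to T_{s_1+\dots+s_m}
\]
for every $m\geq2$ and all $s_1,\dots,s_m\in S$ whose sum lies in $S$. These operations must satisfy every identity in homogeneous variables that the commutators satisfy in all the modules $L_S$. Lie $S$-systems form a many-sorted variety $\LS$, and $\R L=L_S$ is a functor from graded Lie algebras to $\LS$.

For $S=\{1\}\subset\Z_n$ every operation is an iterate of the $(n+1)$-ary one. In characteristic zero one obtains the algebras over the $n$-th Veronese power of the Lie operad~\cite{DMR}. For $n=2$ the ternary operation satisfies the axioms of a Lie triple system. Conversely, a Lie triple system over any ring is the odd part of its standard imbedding~\cite[Section 2]{S}. So in this case $\LS$ is the category of Lie triple systems.

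\subsection{Universal imbeddings}
Let $X$ be a set of variables with degrees in $S$, and let $F=F(X)$ be the free Lie algebra. It is spanned by the commutators $[x_1,\dots,x_m]$ with $x_i\in X$, so $X$ generates the system $F_S$. An expression in $X$ that vanishes in $F_S$ vanishes identically in every $L_S$. Hence $F_S$ is the free Lie $S$-system on $X$.

Present a system $T$ as $F_S/N$. Let $\widetilde N$ be the ideal of $F$ generated by $N$, and put
\begin{equation}\label{pres}
\A(T)=F/\widetilde N.
\end{equation}

\begin{lm}\label{univ}
We have $\A(T)_S=T$, and every homomorphism $T\to L_S$ extends uniquely to a homomorphism $\A(T)\to L$. Thus $\A$ is a full and faithful left adjoint of $\R$.
\end{lm}

\begin{proof}
The ideal $\widetilde N$ is spanned by the commutators $[u,x_1,\dots,x_l]$ with $l\geq0$, $x_i\in X$, and $u\in N$ homogeneous. Such a commutator with degree in $S$ lies in $N$, because $N$ is the kernel of a homomorphism of systems. Hence $\widetilde N_S=N$.

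A homomorphism $T\to L_S$ determines a map $X\to L$, and so a homomorphism $F\to L$. On $F_S$ this agrees with $F_S\to T\to L_S$, so it kills $\widetilde N$. Uniqueness holds because $T$ generates $\A(T)$.
\end{proof}

The algebra $\A(T)$ is concentrated in $\Gamma$. We denote the counit of the adjunction by $\varepsilon_L:\A(L_S)\to L$. It is bijective in the degrees belonging to $S$, and it is surjective exactly when $L_S$ generates $L$.

\subsection{Chains}
The next statement plays the part of Nakayama's lemma.

\begin{lm}\label{nak}
Let $L$ be generated by $L_S$, and let $M$ be a graded $L$-module. Then $L\cdot M=L_S\cdot M$. If $M=L\cdot M\neq0$, then the set $\{g:M_g\neq0\}$ contains a chain.
\end{lm}

\begin{proof}
The elements $x\in L$ with $x\cdot M\subseteq L_S\cdot M$ form a subalgebra containing $L_S$, which proves the first claim. If $M=L\cdot M$, then $M_g=\sum_{s\in S}L_s\cdot M_{g-s}$. So $M_g\neq0$ forces $M_{g-s}\neq0$ for some $s\in S$, and we iterate.
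\end{proof}

\begin{lm}\label{dickson}
If $\Gamma$ is finitely generated and $0\notin\Gamma$, then $S$ is blocking.
\end{lm}

\begin{proof}
Suppose that $g_0,g_1,\dots$ is a chain in $\Gamma$. Write each $g_i$ as a combination of a fixed finite set of generators with nonnegative integer coefficients. By Dickson's lemma there are $i<j$ such that each coefficient of $g_i$ is at most the corresponding coefficient of $g_j$. Then $g_j-g_i\in\Gamma\cup\{0\}$ and $g_i-g_j\in\Gamma$, so $0\in\Gamma$, a contradiction.
\end{proof}

\section{The category $\C$}\label{sn3}

Here we describe the objects of $\C$ with no assumption on $S$.

\subsection{Second homology over a ring}
Over a ring there are several definitions of Lie algebra homology, which are compared in~\cite{IPRZ}. As in~\cite{S}, we use the Chevalley--Eilenberg complex. Let $\langle L,L\rangle$ be the quotient of $\wedge^2L$ by the span of the elements
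\[
[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y,
\]
and let $\langle x,y\rangle$ be the class of $x\wedge y$. The bracket induces a graded map $\kappa:\langle L,L\rangle\to L$ with kernel $H_2(L)$ and cokernel $H_1(L)=L_\ab$. For a trivial module $M$, the group $H^2_{\rm gr}(L,M)$ consists of the graded linear maps $\langle L,L\rangle\to M$ modulo those of the form $\tau\kappa$ with $\tau:L\to M$ graded.

\begin{lm}\label{coh}
If $L$ is generated by $L_S$, then condition {\rm(ii)} of Theorem A holds if and only if $H_2(L)$ is concentrated in $S$.
\end{lm}

\begin{proof}
The module $H_1(L)$ is concentrated in $S$, so $\kappa$ is surjective in each degree $g\notin S$. If it is also injective in these degrees, then every graded map $\langle L,L\rangle\to M$ with $M_S=0$ has the form $\tau\kappa$. Conversely, assume (ii), let $g\notin S$, and take $M=\langle L,L\rangle_g$. The projection $\langle L,L\rangle\to M$ has the form $\tau\kappa$, so $\kappa$ is injective in degree $g$.
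\end{proof}

The following facts are standard. We recall the proofs, since no projectivity is assumed.

\begin{lm}\label{five}
For an ideal $I$ of $K$ there is an exact sequence of graded modules
\[
H_2(K)\to H_2(K/I)\to I/[K,I]\to H_1(K)\to H_1(K/I)\to0.
\]
Moreover, $H_2(F)=0$ for a free Lie algebra $F$.
\end{lm}

\begin{proof}
The sequence $K\otimes I\to\langle K,K\rangle\to\langle K/I,K/I\rangle\to0$ is exact, and the bracket maps it to $0\to I\to K\to K/I\to0$. The snake lemma gives the first claim.

The module $F\oplus\langle F,F\rangle$ is a Lie algebra under $[x+u,y+v]=[x,y]+\langle x,y\rangle$. Its projection onto $F$ has a homomorphic section $x\mapsto x+\tau(x)$. Then $\tau\kappa$ is the identity, so $\kappa$ is injective.
\end{proof}

\subsection{Phantom ideals}
An ideal $I$ of a graded Lie algebra $U$ will be called a {\it phantom ideal} if $I_S=0$ and $I=[U,I]$.

\begin{thm}\label{objects}
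Up to isomorphism, the objects of $\C$ are the algebras $\A(T)/I$, where $T$ is a Lie $S$-system and $I$ is a phantom ideal of $\A(T)$.
\end{thm}

\begin{proof}
The algebras $L$ generated by $L_S$ are, up to isomorphism, the quotients $U/I$ with $U=\A(T)$ and $I_S=0$. For such a quotient $L_S=T$, and $\varepsilon_L$ is the quotient map.

By Lemma~\ref{five} and~(\ref{pres}), $H_2(U)$ imbeds into $\widetilde N/[F,\widetilde N]$, which is spanned by the image of $N$. Thus $H_2(U)$ is concentrated in $S$, as is $H_1(U)$. A second application of Lemma~\ref{five} gives
\[
H_2(U/I)_g\simeq(I/[U,I])_g\qquad\text{for }g\notin S.
\]
Since $I_S=0$, Lemma~\ref{coh} shows that $U/I$ belongs to $\C$ exactly when $I=[U,I]$.
\end{proof}

\begin{cor}\label{crit}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\R:\C\to\LS$ is an equivalence;
\item[(b)] $\varepsilon_L$ is an isomorphism for every $L$ in $\C$;
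\item[(c)] no algebra $\A(T)$ has a nonzero phantom ideal.
\end{itemize}
They hold if $S$ is blocking.
\end{cor}

\begin{proof}
By Theorem~\ref{objects}, conditions (b) and (c) are equivalent, and $\A$ takes values in $\C$. So (b) implies (a) by Lemma~\ref{univ}. Since $\R\varepsilon_L$ is invertible, (a) implies (b). Finally, a phantom ideal of $\A(T)$ is concentrated in $\Gamma\setminus S$, so it vanishes by Lemma~\ref{nak} if $S$ is blocking.
\end{proof}

This proves the first assertion of Theorem A.

\subsection{Prescribed supports}
The argument also works when some components are required to vanish.

\begin{cor}
Let $S\subseteq R\subseteq\Gamma$, and assume that $R\setminus S$ contains no chain. Consider the Lie algebras $L$ that are concentrated in $R$, are generated by $L_S$, and satisfy $H_2(L)_g=0$ for $g\in R\setminus S$. Then $\R$ is an equivalence from the category of these algebras to the category of systems $K_S$ with $K$ concentrated in $R$.
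\end{cor}

\begin{proof}
Let $T=K_S$ be such a system. Let $Q$ be the ideal of $\A(T)$ generated by the components with degrees outside $R$, and put $\A_R(T)=\A(T)/Q$. As $\varepsilon_K$ kills $Q$, we have $\A_R(T)_S=T$. The algebra $\A_R(T)$ has the universal property of Lemma~\ref{univ} among algebras concentrated in $R$, so $\A_R$ is full and faithful. The module $Q/[\A(T),Q]$ vanishes in the degrees belonging to $R$. By Lemma~\ref{five}, $H_2(\A_R(T))_g=0$ for $g\in R\setminus S$.

Conversely, let $L$ be as in the statement. The kernel of the surjection $\A_R(L_S)\to L$ is concentrated in $R\setminus S$. It is a phantom ideal by Lemma~\ref{five}, and it is zero by Lemma~\ref{nak}.
\end{proof}

For $S=\{\pm1\}\subset\Z$ and $R=\{0,\pm1\}$ this recovers~\cite[Theorem A]{CS}. The choice $R=\{0,\pm1,\pm2\}$ gives the corresponding theorem for $5$-graded algebras. When $6$ is invertible, the systems in that case are the Kantor pairs (see~\cite{AFS}).

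\section{Construction of phantom ideals}\label{sn4}

Our aim now is to turn a chain in $\Gamma\setminus S$ into a phantom ideal. It is easy to find such an ideal in an algebra $K$ of matrices. The difficulty is to find one in $\A(K_S)$, since relations of $K$ with degrees outside $S$ need not lift.

\subsection{An algebra of block triangular matrices}\label{matrices}
Assume that $0\in\Gamma$ and that $g_0,g_1,\dots$ is a chain in $\Gamma\setminus S$. Fix an expression $0=z_1+\dots+z_m$ with $z_j\in S$, and let $Z$ be the set of its partial sums $z_1+\dots+z_j$. For each element occurring in the chain, fix an expression as a sum of elements of $S$. Let $Y$ consist of $0$ and the partial sums of these expressions.

Let $\Omega$ be the disjoint union of the sets
\[
\Omega_1=\{\alpha\},\qquad\Omega_2=(Y+Z)\times\{1,2,3\},\qquad\Omega_3=\{\omega_0,\omega_1,\dots\},
\]
where the $\omega_i$ are distinct symbols. Define weights by $w(\alpha)=0$, $w(g,j)=g$, and $w(\omega_i)=g_i$. For distinct $p\in\Omega_a$ and $q\in\Omega_b$, draw an arrow $p\to q$ if $a\leq b$ and $w(q)-w(p)\in S$. In particular there are arrows $\omega_i\to\omega_{i-1}$.

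Write $p\prec q$ if $p\neq q$ and there is a directed path from $p$ to $q$. Going once around a translate $y+Z$, we see that
\begin{equation}\label{twins}
p\prec q\quad\text{for all distinct }p,q\in\Omega_2\text{ with }w(p)=w(q).
\end{equation}
Following the partial sums, we also see that the vertex $o=(0,1)\in\Omega_2$ satisfies $\alpha\prec o\prec\omega_i$ for all $i$.

Give the matrix unit $E_{pq}$, $p,q\in\Omega$, the degree $w(q)-w(p)$. Let $K$ be the Lie algebra generated by the units $E_{pq}$ for all arrows $p\to q$. Then $K_S$ generates $K$. If $p\prec q$, a shortest path $p=p_0\to\dots\to p_l=q$ gives
\begin{equation}\label{path}
E_{pq}=[E_{p_0p_1},\dots,E_{p_{l-1}p_l}]\in K.
\end{equation}
No arrow enters $\alpha$ and none leaves $\Omega_3$, so the units $E_{\alpha\omega_i}$ span an ideal $M$ of $K$. We have $M_S=0$ because $g_i\notin S$.

Put $U=\A(K_S)$, $\varepsilon=\varepsilon_K$, and $J=\varepsilon^{-1}(M)$. Then $J_S=0$ and $\Kr\varepsilon\subseteq J$. For an arrow $p\to q$, let $e_{pq}\in U_S$ be the element mapped to $E_{pq}$. Let $P$ be the ideal of $U$ generated by the $e_{pq}$ for the arrows having at least one end in $\Omega_2$.

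\begin{lm}\label{perfect}
If $p\prec q$ and one of $p,q$ lies in $\Omega_2$, then $E_{pq}\in\varepsilon(P)$. Moreover, $P=[P,P]$.
\end{lm}

\begin{proof}
The first or the last entry of the commutator~(\ref{path}) lies in the ideal $\varepsilon(P)$, which gives the first claim.

Let $p\to q$ be an arrow with an end in $\Omega_2$. Three vertices of $\Omega_2$ have the weight of this end, so one of them, say $r$, differs from $p$ and $q$. By~(\ref{twins}), $p\prec r\prec q$. Hence $E_{pq}=[E_{pr},E_{rq}]\in\varepsilon([P,P])$. The ideal $[P,P]$ is graded and $\varepsilon$ is injective on $U_S$, so $e_{pq}\in[P,P]$. Thus $[P,P]$ contains the generators of $P$.
\end{proof}

\begin{thm}\label{phantom}
If $0\in\Gamma$ and $S$ is not blocking, then the algebra $U=\A(K_S)$ has a nonzero phantom ideal.
\end{thm}

\begin{proof}
Suppose first that $I=[P,J]$ is nonzero. It is an ideal contained in $J$, so $I_S=0$. By Lemma~\ref{perfect} and the Jacobi identity,
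\begin{equation}\label{jacobi}
I=[[P,P],J]\subseteq[P,[P,J]]\subseteq[U,I].
\end{equation}
Hence $I$ is a phantom ideal.

Suppose now that $[P,J]=0$, so that $P$ centralizes $\Kr\varepsilon$. By Lemma~\ref{perfect} there are homogeneous elements $a,b_i\in P$ with $\varepsilon(a)=E_{\alpha o}$ and $\varepsilon(b_i)=E_{o\omega_i}$. Put $u_i=[a,b_i]$. Then $\varepsilon(u_i)=E_{\alpha\omega_i}$, so $u_i$ is a nonzero element of $J$.

For $i\geq1$ put $x_i=e_{\omega_i\omega_{i-1}}$. Multiplication of matrix units shows that $[a,x_i]$ and $[b_i,x_i]-b_{i-1}$ lie in $\Kr\varepsilon$. These elements therefore commute with $a$ and $b_i$, and
\[
[u_i,x_i]=[[a,x_i],b_i]+[a,[b_i,x_i]]=[a,b_{i-1}]=u_{i-1}.
\]
Let $I\subseteq J$ be the ideal generated by all the $u_i$. Each generator lies in $[U,I]$, so $I$ is a nonzero phantom ideal.
\end{proof}

\begin{proof}[Proof of Theorem A]
Only the second assertion remains. Suppose that $S$ is not blocking. By Lemma~\ref{dickson}, either hypothesis gives $0\in\Gamma$. Theorem~\ref{phantom} and Corollary~\ref{crit} then show that $\R$ is not an equivalence.
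\end{proof}

\begin{rem}\label{example}
Some hypothesis is needed in that assertion. Let $G$ be free abelian with basis $g_i,t_i$ $(i\geq0)$, and let $S$ consist of all the elements $g_i-g_{i+1}$, $t_i$, and $g_i-t_i$. Then $g_0,g_1,\dots$ is a chain in $\Gamma\setminus S$.

No sum of two or more elements of $S$ lies in $S$. Indeed, the homomorphism $g_i\mapsto2$, $t_i\mapsto1$ shows that such a sum could have at most one summand of the form $t_i$ or $g_i-t_i$. If there is one, the $t$-coordinates show that it equals the whole sum. With or without such a summand, the linear independence of the elements $g_i-g_{i+1}$ is contradicted.

So a Lie $S$-system is just a module $T=T_S$, and $\A(T)$ is the free Lie algebra on this module. It is graded by length, so its lower central series has zero intersection. A phantom ideal lies in this intersection. Thus $\R$ is an equivalence although $S$ is not blocking.
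\end{rem}

\subsection{Finite-dimensional algebras}
In finite dimension only periodic chains matter, and $S$ may be arbitrary.

\begin{thm}\label{fd}
Let $k$ be a field. The map $\varepsilon_L$ is an isomorphism for every finite-dimensional $L$ in $\C$ if and only if $\Gamma\setminus S$ contains no periodic chain.
\end{thm}

\begin{proof}
Suppose that $L=U/I$ is finite-dimensional, where $U=\A(L_S)$ and $I$ is a nonzero phantom ideal. Choose a graded complement $V$ of $I$ in $U$. It is finite-dimensional and contains $U_S$. Let $I'$ be the ideal generated by the projection of $[V,V]$ to $I$. Then $V+I'$ is a subalgebra containing $U_S$, so $I'=I$. Hence $I$ is generated as an ideal by finitely many nonzero homogeneous elements $r_1,\dots,r_t$.

Since $I=[U_S,I]$ by Lemma~\ref{nak}, the ideal $I$ is spanned by commutators $[r_i,x_1,\dots,x_l]$ with $l\geq1$ and homogeneous $x_1,\dots,x_l\in U_S$. For each $j$ choose a nonzero commutator of this form with the same degree as $r_j$. Its initial segments are nonzero elements of $I$. Their degrees, in order of decreasing length, lead from $\deg r_j$ to some $\deg r_i$ inside $\Gamma\setminus S$, and each step subtracts an element of $S$. If we keep concatenating these sequences, some index recurs. This gives a periodic chain.

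Conversely, let $g_0,g_1,\dots$ be a chain in $\Gamma\setminus S$ with a period $\ell\geq3$. Summing its steps over a period gives $0\in\Gamma$. Carry out the construction of Section~\ref{matrices} with the $\omega_i$ indexed by $\Z_\ell$. Then $\Omega$ is finite, and Lemma~\ref{perfect} holds with the same proof.

An arrow with no end in $\Omega_2$ joins two vertices $p,q$ of $\Omega_3$, because $g_i\notin S$. For any third vertex $r\in\Omega_3$ we now have $p\prec r\prec q$, so $E_{pq}\in[K,K]$. Together with Lemma~\ref{perfect}, this shows that $K$ is perfect. Therefore $U_S\subseteq[U,U]$, and $U=\A(K_S)$ is perfect.

By the computation~(\ref{jacobi}) with $U$ in place of $P$, the ideal $I=[U,J]$ is a phantom ideal. It is nonzero, since $\varepsilon(I)=[K,M]$ contains $E_{\alpha\omega_0}$. Thus $L=U/I$ belongs to $\C$, and $\varepsilon_L$ is not injective. Finally, $J/I$ is central in $L$, with quotient $K/M$. So $L=[L,L]$ is a linear image of $\wedge^2(K/M)$, and it is finite-dimensional.
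\end{proof}

\section{Finite blocking sets}\label{sn5}

By Theorem A, a finite set $S$ gives an equivalence exactly when it is blocking. Lemma~\ref{dickson} settles the case $0\notin\Gamma$. Theorem B is therefore a consequence of the next result.

\begin{thm}
Let $S$ be finite and $0\in\Gamma$. Then $S$ is blocking if and only if condition {\rm(ii)} of Theorem B holds.
\end{thm}

\begin{proof}
Put $C=\Gamma\setminus S$. Assume first that (ii) holds, with $C=H+\{0,d,\dots,rd\}$; the case of empty $C$ is trivial. For $c\in C$ let $\nu(c)$ be the least $i\geq0$ with $c\in H+id$. If $\nu(c)\geq\nu(c')$, then $c-c'\in C$. Hence $\nu$ would increase strictly along a chain in $C$, which is impossible.

Now let $S$ be blocking, and let $Z$ be the set of partial sums of an expression of $0$ as a sum of elements of $S$. For $g\in\Gamma$ the set $g+Z\subseteq\Gamma$ contains a periodic chain, so it meets $S$. Therefore $\Gamma\subseteq S-Z$. Thus $\Gamma$ is finite, and hence a group. Assume that $C$ is nonempty. We claim that
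\begin{equation}\label{sink}
\text{every nonempty }X\subseteq C\text{ contains an }x\text{ with }X-x\subseteq C.
\end{equation}
Otherwise, for each $x\in X$ there is a $y\in X$ with $y-x\in S$. Iteration gives a closed sequence, and reading it backwards gives a periodic chain in $C$.

Applying~(\ref{sink}) to a single element, we get $0\in C$. So the subgroup $H=\{h\in\Gamma:C+h=C\}$ is contained in $C$. If $C=H$, we are done. Otherwise~(\ref{sink}) provides $d\in C\setminus H$ with
\[
(C\setminus H)-d\subseteq C.
\]
If $-d$ were in $C$, then also $H-d\subseteq C$. This would give $C-d=C$ by finiteness, contrary to $d\notin H$. Thus $-d\in S$.

Let $c\in C$. The sequence $c,c-d,c-2d,\dots$ stays in $C$ until it reaches $H$. It must reach $H$, since otherwise $C$ would contain the whole coset $c+\Z d$, and with it the chain $c,c+d,c+2d,\dots$. If it first reaches $H$ after $i$ steps, then $c\in H+id$ and $H+\{0,d,\dots,id\}\subseteq C$. Taking for $r$ the largest $i$ that occurs, we obtain $C=H+\{0,d,\dots,rd\}$.
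\end{proof}

\section{Simplicial Lie systems and simplicial Lie algebras}\label{sn6}

We finish with the proof of Theorem C. In this section all Lie algebras are concentrated in $\Gamma$.

\subsection{Homotopy categories}
By Quillen's theorem~\cite[II.4, Theorem 4]{Q}, simplicial graded Lie algebras and simplicial Lie $S$-systems form model categories. Their weak equivalences and fibrations are those of the underlying simplicial modules. Attaching cells, that is, freely adjoining homogeneous generators with prescribed faces together with their degeneracies, gives a cofibration. Every object $T$ has a cofibrant replacement $T^c\to T$ built from $0$ in this way.

The {\it Quillen homology} of a simplicial Lie algebra $L$ is $D_i(L)=\pi_i(Q_\ab)$, where $Q$ is any cofibrant replacement of $L$. For a morphism $f$, let $\pi_i(f)$ be the homology of the mapping cone of $f$ on normalized chains.

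Let $P_n$ be the $(n+1)$-coskeleton functor, and let $P_\infty$ be the identity. The map $L\to P_nL$ is bijective on $\pi_i$ for $i\leq n$, and $\pi_iP_nL=0$ for $i>n$. On the homotopy category, $P_n$ is the reflection onto the {\it $n$-truncated} objects, those with $\pi_i=0$ for $i>n$.

We need the following form of the relative Hurewicz theorem.

\begin{lm}\label{hur}
Let $f:A\to B$ be a morphism of simplicial graded Lie algebras with $A$ cofibrant. Let $j\geq1$, and assume that $\pi_i(f)=0$ for $i<j$. Then $D_i(A)\to D_i(B)$ is surjective for $i<j$, the group $\pi_j(f)$ is a graded $\pi_0A$-module, and there is an exact sequence
\[
D_j(A)\to D_j(B)\to\pi_j(f)/\bigl(\pi_0A\cdot\pi_j(f)\bigr)\to D_{j-1}(A).
\]
\end{lm}

\begin{proof}
Kill the relative homotopy groups successively by attaching to $A$ cells of dimensions $j,j+1,\dots$. This replaces $B$ by a weakly equivalent algebra. So we may assume that $B$ is obtained from $A$ by attaching cells of dimension at least $j$. Then $A\to B$ and $A_\ab\to B_\ab$ are split injections in each simplicial dimension. The $A$-module $N=B/A$ vanishes in dimensions below $j$, and $\pi_jN=\pi_j(f)$.

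Put $V=(B\otimes B)/(A\otimes A)$. There are exact sequences
\begin{gather*}
0\to(A\otimes N)\oplus(N\otimes A)\to V\to N\otimes N\to0,\\
V\to N\to B_\ab/A_\ab\to0,
\end{gather*}
where $V\to N$ is induced by the bracket. All their terms vanish in dimensions below $j$, and $\pi_j$ is right exact on such simplicial modules. By the Eilenberg--Zilber theorem, $\pi_j(N\otimes N)=0$ and $\pi_j(A\otimes N)=\pi_0A\otimes\pi_jN$. Hence the image of $\pi_jV$ in $\pi_jN$ is $\pi_0A\cdot\pi_jN$, and
\[
\pi_j(B_\ab/A_\ab)=\pi_jN/(\pi_0A\cdot\pi_jN).
\]
The lower homotopy groups of $B_\ab/A_\ab$ are zero. The long exact sequence of the pair $(B_\ab,A_\ab)$ now gives the lemma.
\end{proof}

If $L=F/I$ is an ordinary Lie algebra with $F$ free, the case $j=1$ identifies $D_1(L)$ with the kernel of $I/[F,I]\to F_\ab$. By Lemma~\ref{five} this is $H_2(L)$. So $\C_0$ is equivalent to $\C$ over every ring.

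\subsection{The derived imbedding}
The functor $\R$ preserves fibrations and weak equivalences, so $(\A,\R)$ is a Quillen adjunction. Therefore
\[
\Phi(T)=P_n\A(T^c)
\]
is left adjoint to $\R$ on the homotopy categories of $n$-truncated objects. Since $\A(T^c)_S=T^c$, the unit is an isomorphism, and $\Phi$ is full and faithful.

In each dimension the algebra $A=\A(T^c)$ is free on generators with degrees in $S$. Hence $\pi_0A$ is generated by $(\pi_0A)_S$, and every $D_i(A)$ is concentrated in $S$. For finite $n$, Lemma~\ref{hur} applies to $A\to P_nA$ with $j=n+2$. It shows that $D_i(P_nA)$ is a quotient of $D_i(A)$ for $i\leq n+1$. Thus $\Phi$ takes values in $\C_n$, for every $S$ and every $n$.

For the converse in Theorem C we use a version of Kervaire's device of killing homology by attaching cells~\cite{K}.

\begin{lm}\label{lift}
Every $L$ in $\C$ is isomorphic to $\pi_0Y$ for some $Y$ in $\C_n$.
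\end{lm}

\begin{proof}
Write $L=F/I$, where $F$ is free on generators with degrees in $S$. By Lemmas~\ref{coh} and~\ref{five}, $I_g\subseteq[F,I]$ for $g\notin S$.

For each nonzero homogeneous $r\in I$, attach to $F$ a $1$-cell $y_r$ with $d_0y_r=r$ and $d_1y_r=0$. If $\deg r\notin S$, choose an expression $r=\sum_i[f_i,r_i]$ with homogeneous $f_i\in F$ and nonzero homogeneous $r_i\in I$, all terms having the degree of $r$. Both faces of $y_r-\sum_i[s_0f_i,y_{r_i}]$ vanish, where $s_0$ is the degeneracy. Attach a $2$-cell having this element as its $0$-th face and $0$ as its other faces.

The resulting algebra $Y'$ is cofibrant, and $\pi_0Y'=L$. The normalized complex of $Y'_\ab$ is the free $k$-module on the cells. In a degree $g\notin S$ it has no $0$-cells, and its differential maps the $2$-cells bijectively to the $1$-cells. Hence every $D_i(Y')$ is concentrated in $S$. By Lemma~\ref{hur}, applied as above, $Y=P_nY'$ belongs to $\C_n$.
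\end{proof}

\begin{proof}[Proof of Theorem C]
Let $S$ be blocking, and let $L$ belong to $\C_n$. Put $A=\A((L_S)^c)$, and let $f:A\to L$ be the natural map. It is a weak equivalence in the degrees belonging to $S$, so every $\pi_i(f)$ is concentrated in $\Gamma\setminus S$. Condition (i) gives $\pi_0(f)=0$.

Suppose that $1\leq j\leq n+1$ and that $\pi_i(f)=0$ for $i<j$. Both $D_j(L)$ and $D_{j-1}(A)$ are concentrated in $S$. By Lemma~\ref{hur}, so is $\pi_j(f)/(\pi_0A\cdot\pi_j(f))$. This quotient is therefore zero, and Lemma~\ref{nak} yields $\pi_j(f)=0$.

By induction, $f$ is bijective on $\pi_i$ for $i\leq n$. Thus the counit $\Phi\R L\to L$ is an isomorphism, and $\R$ is an equivalence with quasi-inverse $\Phi$.

Conversely, assume that $\R$ is an equivalence on $\C_n$. Given $L$ in $\C$, choose $Y$ as in Lemma~\ref{lift}. The counit $\Phi\R Y\to Y$ is a morphism of $\C_n$ that $\R$ makes invertible, so it is invertible. The left adjoint $\A$ preserves coequalizers, and so commutes with $\pi_0$. On $\pi_0$ this counit is therefore $\varepsilon_L$. By Corollary~\ref{crit}, $\R:\C\to\LS$ is an equivalence. If $0\in\Gamma$ or $\Gamma$ is finitely generated, Theorem A shows that $S$ is blocking.
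\end{proof}

\end{document}
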